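\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\BLS}{\mathcal{BLS}}
\newcommand{\spr}{\operatorname{sp}}
\newcommand{\E}{\mathbb{E}}

\title{A factor-$t$ hardness and a nearly matching local search algorithm\\ for weighted independent set in $t$-interval graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the {\em maximum weight independent set} ({\sc MWIS}) problem in $t$-interval graphs,
which arises in scheduling and in computational biology.
Its best approximation ratio has been $2t$ since 2002, and its best hardness factor is about $t/4$.
We prove that the approximation threshold is $t$ up to an additive constant.
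For every $\epsilon>0$, a ratio of $t-2-\epsilon$ is NP-hard, and under the Unique Games Conjecture so is a ratio of $t-\epsilon$.
A deterministic local search, analyzed by amortization, achieves $t+\frac12+\epsilon$.
For inductively $k$-independent graphs we determine the threshold exactly:
for every $k\ge2$, the known $k$-approximation is optimal unless P${}={}$NP.

\medskip\noindent
{\bf Keywords:} Approximation algorithm, hardness of approximation, $t$-interval graph, inductive independence, local search, amortized analysis
\end{abstract}

\section{Introduction}
The {\em maximum weight independent set} ({\sc MWIS}) problem in $t$-interval graphs, also known as {\em scheduling split intervals},
models the selection of jobs that need a machine during several separate periods.
A {\em $t$-interval} is a union of at most $t$ closed intervals of the real line, called its {\em segments}.
Given $n$ weighted $t$-intervals, the problem asks for a pairwise disjoint subfamily of maximum total weight.
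Equivalently, it asks for a heaviest independent set in their intersection graph, which is called a {\em $t$-interval graph}.

The problem is polynomial for $t=1$ and APX-hard for $t\ge2$.
Bar-Yehuda {\it et al.} \cite{BHN06} introduced the fractional local ratio technique in 2002 to approximate it within $2t$,
and we know of no better published ratio.
Their algorithm underlies the $4$-approximation for the $2$-interval pattern problem \cite{CHL08}
and the $2d$-approximation for maximal strip recovery in $d$ genomic maps \cite{CFJ09}.

Two graph classes capture what such algorithms use.
A graph is {\em inductively $k$-independent} if its vertices can be ordered so that the later neighbors of each vertex contain no independent set of size $k+1$.
It is {\em $k$-simplicial} if, more strongly, they can be covered by $k$ cliques.
Akcoglu {\it et al.} \cite{AAD02} gave a $k$-approximation for {\sc MWIS} in inductively $k$-independent graphs; see also Ye and Borodin \cite{YB12}.
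More generally, a graph is {\em $k$-perfectly orientable} if its edges can be oriented, possibly with cycles,
so that no out-neighborhood contains an independent set of size $k+1$.
(We use the relaxed definition of Chekuri and Quanrud \cite{CQ23}.)
This class contains the $k$-interval graphs, and Kammer and Tholey \cite{KT14} extended the ratio $2k$ to it.
Throughout, $k$ and $t$ are fixed, and the representation, ordering or orientation is part of the input.

The known lower bounds come from {\sc $k$-Set Packing}, whose conflict graphs lie in all of these classes.
Hazan {\it et al.} \cite{HSS06} proved a hardness factor of $\Omega(k/\log k)$.
Under randomized reductions and for large $k$, Lee {\it et al.} \cite{LST25} raised it to about $k/12$.
Very recently Hajiaghayi and Mittal \cite{HM26} reached $(1/4-o(1))k$, and gave a matching algorithm for {\sc MWIS} in all $K_{1,k+1}$-free graphs.
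That algorithm does not apply here, because one long segment can meet arbitrarily many disjoint short ones.
A factor of about $8$ thus separated the bounds for $t$-interval graphs, and a factor of about $4$ those for inductively $k$-independent graphs.

Our algorithm uses an idea of Xu {\it et al.} \cite{XCLL17} for duo-preservation string mapping.
They observed that, of two solutions of the same size, the one whose members have overlapping conflicts blocks less of the instance.
Their local search therefore also accepts swaps that improve only a secondary objective, and they analyze it by passing tokens between two solutions.

For the lower bounds, a similar secondary objective is the source of hardness.
We build a graph in which a heaviest solution is trivial to find, but a solution that blocks little is hard to find within a factor of $t$.
We then place a lighter copy of the whole instance in every position that can be blocked, and repeat.
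This turns the gap in the secondary objective into the same gap in weight.

For the algorithm, we keep many independent sets and perform swaps that ignore the weights.
The swaps only balance how often each vertex is used, relative to a fractional target.
If some vertex is still under-used at a local optimum, then the tokens of the amortized analysis form a valid inequality that the target violates.

The resulting bounds are listed below, with an arbitrarily small $\epsilon$ omitted from the new ones.

\begin{center}
\begin{tabular}{l|cc|ccc}
 & \multicolumn{2}{c|}{Before} & \multicolumn{3}{c}{Now}\\
Graph class & hardness & ratio & NP-hard & UGC-hard & ratio\\ \hline
$t$-interval & $\approx t/4$ & $2t$ & $t-2$ & $t$ & $t+1/2$\\
$k$-perfectly orientable & $\approx k/4$ & $2k$ & $k$ & & $k+1/2$\\
inductively $k$-independent & $\approx k/4$ & $k$ & $k$ & & $k$ \cite{AAD02}
\end{tabular}
\end{center}

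Several ingredients are borrowed.
Charging a vertex to its heaviest neighbor is due to Berman \cite{Ber00},
and the role of small trees in the comparison of two solutions goes back to Hurkens and Schrijver \cite{HS89}.
Exponential priorities are standard in fractional packing and covering \cite{PST95}.
Our outer loop is the round-or-cut method of Carr {\it et al.} \cite{CFL00}, with the kind of distance-decreasing update also used in \cite{HM26}.
The contrast between total agreement and total disagreement among several provers is from Feige \cite{Fei98}.

Section~\ref{sec2} fixes the notation.
Section~\ref{sec3} describes the algorithm and Section~\ref{sec4} bounds its ratio.
Section~\ref{sec5} proves the lower bounds, which are our main contribution, and can be read on its own.
Section~\ref{sec6} lists what remains open.

\section{Preliminaries}
\label{sec2}
Let $G=(V,E)$ have $n\ge2$ vertices with positive rational weights $w_v$, and let $\OPT$ be the maximum weight of an independent set.
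For a vector $z$ and a set $T$ we write $z(T)=\sum_{v\in T}z_v$.
Two vertices {\em conflict}, written $u\sim v$, if they are equal or adjacent.
For $A,T\subseteq V$, let $C_A(T)$ be the set of members of $A$ that conflict with some member of $T$, and let $C_A(v)=C_A(\{v\})$.
Given an orientation, $N^+[v]$ consists of $v$ and its out-neighbors.

\begin{obs}[\cite{BHN06,KT14}]
\label{obs21}
Every $t$-interval graph is $t$-perfectly orientable.
\end{obs}

Indeed, if two segments meet, then one contains the right endpoint of the other.
Orient each edge from $u$ to $v$ so that $v$ contains the right endpoint of a segment of $u$.
The right endpoints of $u$ then define at most $t$ cliques that cover its out-neighbors.

Until the end of Section~\ref{sec4}, $G$ is $k$-perfectly orientable with $k\ge1$, and $\max_v w_v=1$.
Thus $\OPT\ge1$, and every independent set has at most $k$ vertices in each $N^+[v]$.

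\begin{obs}
\label{obs22}
Let $z,b\in\mathbb{R}^V_{\ge0}$, and suppose $z(N^+[v])\le\kappa$ for all $v$.
Then, summing over ordered pairs,
\[
\sum_{u\sim v}z_uz_v\min\{b_u,b_v\}\le2\kappa\sum_v z_vb_v.
\]
\end{obs}

To see this, note that $u\sim v$ implies $u\in N^+[v]$ or $v\in N^+[u]$.
The pairs of either kind contribute at most $\sum_v z_vb_v\,z(N^+[v])$.

\section{A balanced local search algorithm $\BLS$}
\label{sec3}
The accuracy of the algorithm is set by an integer constant $s\ge100k$.
Put
\[
\eta=\frac1s,\qquad \gamma=1-\eta,\qquad c=\frac{1-12k\eta}{k+1/2},
\]
so that $\eta<c<1$.
Let $m$ be the least integer with $\gamma^mn<1$, and let
\[
Q=s(3+2ms^2),\qquad M=Qsn.
\]
Note that $m=O(s\log n)$, and therefore $\gamma^{-Q}=n^{O(s^3)}$.

The algorithm maintains a {\em target} $x\in[0,1]^V$.
For a given target, let $V_x=\{v\mid x_v\ge\eta/n\}$.
A {\em population} is a list $A_1,\ldots,A_M$ of independent subsets of $V_x$, and $y_v$ denotes the fraction of these sets that contain $v$.
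The {\em level} and the {\em priority} of $v\in V_x$ are
\[
\ell_v=\left\lfloor Qy_v/x_v\right\rfloor,\qquad \pi_v=\gamma^{\ell_v}.
\]
A vertex $v\in V_x$ is {\em active} if $y_v<x_v$, and {\em deficient} if $y_v<(c-\eta)x_v$.

We use two operations.
The first changes the population, and the second, applied when the first is no longer possible, changes the target.

\subsection{Operation {\sc Rebalance}}
The operation searches for a member $A$ of the population and an independent set $T$ of at most $s$ active vertices with $\gamma^2\pi(T)>\pi(C_A(T))$.
It replaces $A$ by $(A\setminus C_A(T))\cup T$, which is independent, and recomputes the priorities.

\begin{lemma}
\label{lem31}
For a fixed target, {\sc Rebalance} can be applied at most $Mn/(\eta\gamma^Q)$ times in a row.
\end{lemma}
\begin{proof}
Consider the secondary objective
\[
\Phi=\sum_{v\in V_x}\ \sum_{j=1}^{My_v}\gamma^{\lfloor Qj/(Mx_v)\rfloor},
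\]
which lies in $[0,Mn]$.
Removing $v$ from one set lowers $\Phi$ by $\pi_v$.
Since $Mx_v\ge Q$, adding $v$ to one set raises its level by at most one, and so raises $\Phi$ by at least $\gamma\pi_v$.
A vertex of $T\cap A$ belongs to both $T$ and $C_A(T)$, and its contribution does not change.
Hence $\Phi$ grows by at least $\gamma\pi(T)-\pi(C_A(T))>\gamma\eta\,\pi(T)$.
This is at least $\eta\gamma^Q$, because $T$ is nonempty and active vertices have level at most $Q-1$.
\end{proof}

A population is {\em stable} if the operation does not apply, that is, if
\begin{equation}
\label{eq1}
\gamma^2\pi(T)\le\pi(C_A(T))
\end{equation}
for every member $A$ and every independent set $T$ of at most $s$ active vertices.

\subsection{Operation {\sc Retarget}}
\label{sec32}
Given a direction $d\in[-1,1]^V$, the operation {\sc Retarget}$(d)$ replaces $x$ by $x+(\eta/n)d$ and truncates each coordinate to $[0,1]$.
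We describe here the direction used when a stable population has a deficient vertex $v_0$.

We first choose a priority threshold.
For $j=0,1,\ldots,m$, let
\[
\theta_j=\gamma^2\eta^{2j}\pi_{v_0},\qquad S_j=\sum_{v\in V_x}y_v\min\{1,\pi_v/\theta_j\}.
\]
By (\ref{eq1}) with $T=\{v_0\}$, every member $A$ has $\pi(A)\ge\theta_0$, and so $\sum_{a\in A}\min\{1,\pi_a/\theta_0\}\ge1$.
Hence $1\le S_0\le\cdots\le S_m\le n$.
Since $\gamma^mn<1$, some $j\ge1$ satisfies $S_{j-1}\ge\gamma S_j$.
Fix the first such $j$, and set
\[
\theta=\theta_j,\qquad S=S_j,\qquad U=\{v\in V_x\mid\pi_v\ge\theta\}.
\]

We next assign tokens.
Let $A$ be a member of the population, and let $v\in U$ conflict with some vertex of $A\cap U$.
Let $h_A(v)$ be a vertex of highest priority in $C_A(v)$, with ties broken by a fixed rule.
Thus $h_A(v)\in A\cap U$.
Define
\begin{equation}
\label{eq2}
g_A(v)=\frac{\gamma^2\pi_v-\pi\big(C_A(v)\setminus\{h_A(v)\}\big)}{\pi_{h_A(v)}}.
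\end{equation}
The {\em token} $\tau_A(v)$ equals $g_A(v)$ if this value is defined and exceeds $\eta$.
For all other $v\in V$ it is $0$.
By (\ref{eq1}) with $T=\{v\}$, we have $\tau_A(v)\le1$.
The direction we use is $-\tau$, where
\[
\tau=\frac1M\sum_{i=1}^M\tau_{A_i}\in[0,1]^V.
\]

\subsection{The algorithm $\BLS$}
The algorithm starts with $x=0$ and performs $n^2s^2+1$ iterations.
Each iteration proceeds as follows.
\begin{enumerate}
\item If $x(N^+[v])>k+\eta$ for some $v$, apply {\sc Retarget}$(-\mathbf{1}_{N^+[v]})$ and end the iteration.
\item Start from $M$ empty sets and apply {\sc Rebalance} until the population is stable. Record its members.
\item If there is a deficient vertex, apply {\sc Retarget}$(-\tau)$. Otherwise apply {\sc Retarget}$(w)$.
\end{enumerate}
The output is the heaviest recorded set.

One application of {\sc Rebalance} examines $Mn^{O(s)}$ pairs $(A,T)$.
All levels are integers in $[0,M]$, so the priorities and the vector $\tau$ have polynomial encoding length, regardless of that of $x$.
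As there are polynomially many updates, $x$ has polynomial encoding length too.
Together with Lemma~\ref{lem31}, this gives the following.

\begin{theorem}
\label{thm32}
The algorithm $\BLS$ runs in time $n^{O(s^3)}$ times a polynomial in the input length.
\end{theorem}

\section{Approximation ratio analysis for the algorithm $\BLS$}
\label{sec4}
The main task is to show that $-\tau$ points from the target toward every independent set.
Up to Lemma~\ref{lem44} we consider one iteration that finds a deficient vertex $v_0$, and we use the notation of Section~\ref{sec32}.

\subsection{The amortization scheme}
We regard $\tau_A(v)$ as an amount that $v$ sends to $h_A(v)$, and count these amounts in two ways.
On the one hand, a vertex of $A\cap U$ receives at most one unit from any independent set.
On the other hand, two random members of the population have few conflicts inside $U$.
Their conflict graph then has many tree components, and a typical one sends almost a full unit.

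The threshold $\theta$ was chosen so that little is lost by restricting attention to $U$.
Let $U^+=\{v\in U\mid\pi_v\ge\theta/\eta\}$ and $Y=y(U)$.

\begin{lemma}
\label{lem41}
We have $1\le S\le2Y$ and $y(U\setminus U^+)\le4\eta Y$.
Moreover, $y_u<cx_u$ for every $u\in U$. In particular, all vertices of $U$ are active.
\end{lemma}
\begin{proof}
Recall that $\theta_{j-1}=\theta/\eta^2$.
For $v\notin U^+$ we have $\pi_v/\theta_{j-1}\le\eta\min\{1,\pi_v/\theta\}$.
Therefore $\gamma S\le S_{j-1}\le y(U^+)+\eta S$, and
\[
(1-2\eta)S\le y(U^+)\le Y\le S.
\]
Together with $S\ge1$ and $\eta\le1/4$, this proves the first sentence.

Next, $\gamma^{s^2}\le e^{-s}\le\eta$.
For $u\in U$ we thus have $\gamma^{\ell_u}\ge\theta_m\ge\gamma^{\ell_{v_0}+2+2ms^2}$.
It follows that
\[
\frac{y_u}{x_u}<\frac{\ell_u+1}{Q}\le\frac{\ell_{v_0}+3+2ms^2}{Q}\le\frac{y_{v_0}}{x_{v_0}}+\eta<c.\qedhere
\]
\end{proof}

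\subsection{An upper bound on the tokens of an independent set}
\begin{lemma}
\label{lem42}
Every independent set $O$ of $G$ satisfies $\tau(O)\le Y$.
\end{lemma}
\begin{proof}
Fix a member $A$ and a vertex $a\in A\cap U$.
Let $O_a$ be the set of $v\in O$ with $\tau_A(v)>0$ and $h_A(v)=a$.
For any $T\subseteq O_a$ with $|T|\le s$, inequality (\ref{eq1}) gives
\[
\gamma^2\pi(T)\le\pi_a+\sum_{v\in T}\pi\big(C_A(v)\setminus\{a\}\big).
\]
By (\ref{eq2}), this says $\tau_A(T)\le1$.
Every positive token exceeds $1/s$, so no such $T$ has exactly $s$ vertices.
Hence $|O_a|<s$, and we may take $T=O_a$.
Summing over $a$ yields $\tau_A(O)\le|A\cap U|$, and averaging over the population proves the lemma.
\end{proof}

\subsection{A lower bound on the tokens of a tree component}
Let $A$ and $B$ be members of the population.
Let $H$ be the bipartite graph whose sides are disjoint copies of $A\cap U$ and $B\cap U$, with an edge for each conflicting pair.
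A vertex of $A\cap B\cap U$ thus gives an isolated edge.
To account for the conflicts that leave $U$, set $\lambda(v)=\pi(C_B(v)\setminus U)$ for $v$ on the side of $A$,
and $\lambda(v)=\pi(C_A(v)\setminus U)$ for $v$ on the side of $B$.
For a component with vertex set $K$, we denote its two sides by $K_A$ and $K_B$.

\begin{lemma}
\label{lem43}
Every component $K$ of $H$ that is a tree satisfies
\[
1\le\tau_A(K_B)+4\eta|K|+|K\setminus U^+|+\frac\eta\theta\,\lambda(K).
\]
\end{lemma}
\begin{proof}
All four terms are nonnegative, so we may assume $|K|\le s$ and $K\subseteq U^+$.
If $K$ is a single vertex $v$, then (\ref{eq1}) gives $\lambda(v)\ge\gamma^2\pi_v\ge(1-2\eta)\theta/\eta$, and we are done.

Otherwise, root $K$ at a vertex of highest priority in $K_A$, and let $P\ge\theta/\eta$ be that priority.
Each $v\in K_B$ has a parent, and the priority of $h_A(v)$ is at least that of the parent.
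Hence $\pi(C_A(v)\setminus\{h_A(v)\})$ is at most $\lambda(v)$ plus the total priority of the children of $v$.
Each vertex of $K_A$ other than the root is a child of exactly one $v$.
Therefore
\[
\sum_{v\in K_B}g_A(v)\,\pi_{h_A(v)}\ge\gamma^2\pi(K_B)-\big(\pi(K_A)-P\big)-\lambda(K_B).
\]
We now apply (\ref{eq1}) to the other member $B$, with $T=K_A$.
This gives $\gamma^2\pi(K_A)\le\pi(K_B)+\lambda(K_A)$, and so $\gamma^2\pi(K_B)\ge(1-4\eta)\pi(K_A)-\lambda(K_A)$.
Using $\pi(K_A)\le P|K_A|$, we obtain
\[
\sum_{v\in K_B}g_A(v)\,\pi_{h_A(v)}\ge P-4\eta P|K_A|-\lambda(K).
\]
For $v\in K_B$ we have $h_A(v)\in K_A$ and $g_A(v)\le\tau_A(v)+\eta$.
The left-hand side is thus at most $P(\tau_A(K_B)+\eta|K_B|)$.
Dividing by $P$ completes the proof.
\end{proof}

\subsection{A lower bound on the tokens of the target}
\begin{lemma}
\label{lem44}
We have $\tau\cdot x\ge Y+\eta$.
\end{lemma}
\begin{proof}
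In any graph, the number of vertices is at most the number of edges plus the number of tree components.
By Lemma~\ref{lem43},
\begin{equation}
\label{eq3}
|V(H)|\le|E(H)|+\tau_A(B)+4\eta|V(H)|+|V(H)\setminus U^+|+\frac\eta\theta\,\lambda(V(H)).
\end{equation}
Choose $A$ and $B$ independently and uniformly from the population, so that $\E|V(H)|=2Y$.
We bound the other terms with Lemma~\ref{lem41}.
\begin{enumerate}
\item Step 1 of the iteration did not apply, so $y(N^+[v]\cap U)\le c(k+\eta)$ for all $v$.
Observation~\ref{obs22}, with $z$ the restriction of $y$ to $U$ and $b=1$, gives $\E|E(H)|\le2c(k+\eta)Y$.
\item Since $\tau$ vanishes outside $U$, we have $\E\,\tau_A(B)=\tau\cdot y\le c\,\tau\cdot x$.
\item We have $\E|V(H)\setminus U^+|=2y(U\setminus U^+)\le8\eta Y$.
\item As an average of independent sets, $y$ satisfies $y(N^+[v])\le k$ for all $v$.
Observation~\ref{obs22}, with $b_v=\min\{\pi_v,\theta\}$ on $V_x$, gives
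\[
\E\,\lambda(V(H))=2\sum_{u\in U,\ v\in V_x\setminus U,\ u\sim v}y_uy_v\pi_v\le\sum_{u\sim v}y_uy_v\min\{b_u,b_v\}\le2k\theta S\le4k\theta Y.
\]
\end{enumerate}
Substituting into (\ref{eq3}), we get
\[
2Y\le2ckY+c\,\tau\cdot x+(18+4k)\eta Y\le2ckY+c\,\tau\cdot x+22k\eta Y.
\]
Since $(2k+1)c=2-24k\eta$, this reads $c\,\tau\cdot x\ge(c+2k\eta)Y$.
The lemma follows from $c<1$ and $Y\ge1/2$.
\end{proof}

We now return to the whole run.
Let $O$ be an optimal solution.
Call an iteration {\em successful} if it applies {\sc Retarget}$(w)$ to a target with $w\cdot x\ge\OPT-\eta$.
In every other iteration the direction $d$ satisfies
\[
d\cdot(\mathbf{1}_O-x)\ge\eta.
\]
For $d=-\mathbf{1}_{N^+[v]}$ this follows from $|O\cap N^+[v]|\le k$, for $d=-\tau$ from Lemmas~\ref{lem42} and~\ref{lem44}, and for $d=w$ from the definition.
We have $\|d\|^2\le n$, and truncation does not increase the distance to $\mathbf{1}_O$.
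Such an iteration therefore decreases $\|\mathbf{1}_O-x\|^2$ by at least $2\eta^2/n-\eta^2/n=\eta^2/n$.
This quantity is at most $n$ initially, so one of the $n^2s^2+1$ iterations is successful.

In that iteration no vertex is deficient, and the vertices outside $V_x$ contribute at most $\eta$ to $w\cdot x$.
The average weight of a member of the population is thus
\[
w\cdot y\ge(c-\eta)(w\cdot x-\eta)\ge(c-\eta)(1-2\eta)\,\OPT.
\]
The coefficient tends to $1/(k+\frac12)$ as $s$ grows.
With Theorem~\ref{thm32} and Observation~\ref{obs21}, we arrive at our upper bound.

\begin{theorem}
\label{thm45}
For all fixed $k\ge1$ and $\epsilon>0$, the algorithm $\BLS$ with a sufficiently large constant $s$ is a deterministic polynomial-time
$(k+\frac12+\epsilon)$-approximation for {\sc MWIS} in $k$-perfectly orientable graphs.
In particular, {\sc MWIS} in $t$-interval graphs can be approximated within $t+\frac12+\epsilon$.
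\end{theorem}

\section{Lower bounds on the approximability}
\label{sec5}
In this section $t\ge2$ is a fixed integer, and the notation of Sections~\ref{sec3} and~\ref{sec4} is no longer in force.
We give one construction and apply it to three kinds of projection games.

\subsection{The spread of a labeling}
A {\em projection game} is a bipartite multigraph with sides $I$ and $J$, without isolated vertices,
together with a positive rational probability distribution $\nu$ on its edges.
Each $i\in I$ has a set $L_i$ of {\em labels}, and there is a set $\Sigma$ of $q\ge2$ {\em values}.
Each edge $e=(i,j)$ has a {\em projection} $f_e:L_i\to\Sigma$.
A choice of a label for each $i\in I$ and a value for each $j\in J$ {\em satisfies} $e$ if $f_e$ maps the label of $i$ to the value of $j$.
The {\em optimum} of the game is the largest possible measure of the satisfied edges.
We write $\nu(i)$ and $\nu(j)$ for the measure of the edges at a vertex, and $\E_j$ for the expectation over $j\in J$ drawn with probability $\nu(j)$.

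Each edge at $i$ partitions $L_i$ into the preimages of the values.
We call the game {\em thin} if all projections are surjective and the edges at each $i\in I$ induce at most $t-1$ different partitions.

A {\em partial labeling} $\sigma$ chooses a label for some of the vertices of $I$.
Its {\em mass} $\mu(\sigma)$ is the sum of $\nu(i)$ over the labeled vertices.
An edge $e=(i,j)$ {\em shows} the value $a$ if $i$ is labeled and $f_e(\sigma(i))=a$.
Let $p_{j,a}$ be the probability that a random edge at $j$ shows $a$, where the edge is drawn from $\nu$ conditioned on $j$.
Then $\mu(\sigma)=\E_j\sum_ap_{j,a}$.
The {\em spread} of $\sigma$ is the expected number of distinct values shown by $t$ independent random edges at a random $j$, that is,
\begin{equation}
\label{eq4}
\spr(\sigma)=\E_j\sum_{a\in\Sigma}\big(1-(1-p_{j,a})^t\big).
\end{equation}
Mass will be the primary objective, and spread will measure how much a solution blocks.
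For $r\ge1$ and $0<\zeta<1$, the problem {\sc Gap}$(r,\zeta)$ is to distinguish between two cases.
\begin{itemize}
\item {\sc Yes}: some $\sigma$ has $\mu(\sigma)\ge1-\zeta$ and $\spr(\sigma)\le1+\zeta$.
\item {\sc No}: every $\sigma$ has $\spr(\sigma)\ge r\mu(\sigma)-\zeta$.
\end{itemize}

\subsection{The nested graph}
A {\em test} is a tuple $T=(a,e_1,\ldots,e_t)$, where $a\in\Sigma$ and $e_1,\ldots,e_t$ are edges, not necessarily distinct, at a common vertex $j\in J$.
Its probability is
\[
\Pr(T)=\frac{\nu(j)}q\prod_{h=1}^t\frac{\nu(e_h)}{\nu(j)}.
\]
These probabilities sum to $1$.
If $e_h=(i,j)$, then the $h$-th {\em cell} of $T$ is the set $\{(i,\rho)\mid\rho\in L_i,\ f_{e_h}(\rho)=a\}$.

We define weighted graphs $G_0,G_1,\ldots$ recursively.
The graph $G_0$ has no vertices.
For $N\ge1$, the graph $G_N$ consists of the following parts, and has no other edges.
\begin{enumerate}
\item A {\em top layer}, with a vertex $(i,\rho)$ of weight $\nu(i)$ for each $i\in I$ and $\rho\in L_i$.
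Two of these vertices are adjacent if and only if they have the same $i$.
\item For each test $T$, a separate copy of $G_{N-1}$ with all weights multiplied by $\Pr(T)$.
Every vertex of this copy is adjacent to every top-layer vertex in the $t$ cells of $T$.
\end{enumerate}
For constant $t$, $q$ and $N$, the graph $G_N$ can be constructed in polynomial time.
So can the ordering and the representation in the next two lemmas.
The first lemma shows that all layers above a vertex share the same $t$ cliques, so the depth costs nothing.

\begin{lemma}
\label{lem51}
The graph $G_N$ is $t$-simplicial.
\end{lemma}
\begin{proof}
We use induction on $N$, and allow cliques to be empty.
List the copies of $G_{N-1}$ first, each in the order given by induction, and list the top layer last.
The later neighbors of a top-layer vertex form one clique.

Let $v$ lie in the copy belonging to a test $T$.
Its later neighbors inside the copy are covered by cliques $K_1,\ldots,K_t$ of the copy.
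Its other later neighbors lie in the cells $Z_1,\ldots,Z_t$ of $T$.
Each $Z_h$ is a clique, and each of its vertices is adjacent to the whole copy.
Hence $K_1\cup Z_1,\ldots,K_t\cup Z_t$ are cliques that cover all later neighbors of $v$.
\end{proof}

\begin{lemma}
\label{lem52}
If the game is thin, then $G_N$ is a $t$-interval graph.
\end{lemma}
\begin{proof}
All intervals in this proof are closed and have positive length.
We prove the following by induction on $N$:
for any pairwise disjoint intervals $W_1,\ldots,W_t$, the graph $G_N$ has a representation in which every vertex has exactly one segment inside each $W_h$.

For each $i\in I$, number the partitions of $L_i$ induced by its edges from $1$ to $t-1$, with repetitions if there are fewer.
Let the $t$-th partition have the single class $L_i$.
Inside $W_h$, choose pairwise disjoint intervals, one for each $i$ and each class of the $h$-th partition of $L_i$.
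Give the vertex $(i,\rho)$ the intervals of the $t$ classes at $i$ that contain $\rho$.
Two top-layer vertices then meet if and only if they have the same $i$.

Every cell of every test is one of these classes.
For each test and each $h\in\{1,\ldots,t\}$, choose a subinterval of an interval that represents its $h$-th cell.
Choose all these subintervals pairwise disjoint, over all tests and all $h$.
By induction, represent the copy belonging to a test inside the $t$ subintervals of that test.
Different copies then do not meet.
Each vertex of a copy has a segment in each of the $t$ subintervals, so it meets exactly those top-layer vertices that lie in a cell of its test.
\end{proof}

Let $\alpha_N$ be the maximum weight of an independent set in $G_N$, so that $\alpha_0=0$.

\begin{lemma}
\label{lem53}
For $N\ge1$,
\[
\alpha_N=\max_\sigma\left\{\mu(\sigma)+\Big(1-\frac{\spr(\sigma)}q\Big)\alpha_{N-1}\right\}.
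\]
\end{lemma}
\begin{proof}
The independent subsets of the top layer are exactly the partial labelings $\sigma$, and their weights are $\mu(\sigma)$.
Given $\sigma$, the copy belonging to $T=(a,e_1,\ldots,e_t)$ is entirely blocked if some $e_h$ shows $a$.
Otherwise it has no neighbor in $\sigma$, and it can contribute $\Pr(T)\,\alpha_{N-1}$ regardless of the other copies.
By (\ref{eq4}), the blocked tests have total probability $\spr(\sigma)/q$.
\end{proof}

\begin{lemma}
\label{lem54}
Let $r\ge1$.
Suppose that for every $0<\zeta<1$ there is a constant $q$ such that {\sc Gap}$(r,\zeta)$ is NP-hard for games with $q$ values.
Then, for every $\epsilon>0$, it is NP-hard to approximate {\sc MWIS} within $r-\epsilon$ in $t$-simplicial graphs.
If the hard games are thin, the same holds in $t$-interval graphs.
\end{lemma}
\begin{proof}
Let $R$ be a positive integer, and take $N=Rq$.

In the {\sc Yes} case, Lemma~\ref{lem53} gives $\alpha_n\ge1-\zeta+\big(1-\frac{1+\zeta}q\big)\alpha_{n-1}$ for every $n\ge1$.
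Summing the geometric series,
\begin{equation}
\label{eq5}
\alpha_N\ge q\cdot\frac{1-\zeta}{1+\zeta}\cdot(1-e^{-R}).
\end{equation}

In the {\sc No} case, fix $\sigma$ and put $\beta=\spr(\sigma)/q\in[0,1]$.
Then $\mu(\sigma)\le(\beta q+\zeta)/r$, and so
\[
\mu(\sigma)+(1-\beta)\alpha_{n-1}\le\frac\zeta r+\beta\cdot\frac qr+(1-\beta)\alpha_{n-1}\le\frac\zeta r+\max\Big\{\frac qr,\ \alpha_{n-1}\Big\}.
\]
By induction $\alpha_n\le(q+n\zeta)/r$ for every $n$, and therefore
\begin{equation}
\label{eq6}
\alpha_N\le\frac qr\,(1+R\zeta).
\end{equation}

The ratio between the bounds (\ref{eq5}) and (\ref{eq6}) is
\[
r\cdot\frac{(1-\zeta)(1-e^{-R})}{(1+\zeta)(1+R\zeta)},
\]
which does not depend on $q$.
Choose first $R$ large and then $\zeta$ small, so that this ratio exceeds $r-\epsilon$.
This fixes the constants $q$ and $N$, so the reduction runs in polynomial time.
Lemmas~\ref{lem51} and~\ref{lem52} place $G_N$ in the required classes.
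\end{proof}

\subsection{Instances from label cover and unique games}
We use the following consequence of the PCP theorem and the parallel repetition theorem.

\begin{fact}[\cite{ALM98,AS98,Raz98}]
\label{fact55}
For every $0<\delta<1$ there is a constant $q$ such that it is NP-hard to distinguish projection games with $q$ values and optimum $1$ from those with optimum at most $\delta$.
\end{fact}

The {\em Unique Games Conjecture} (UGC) of Khot \cite{Kho02} asserts that for every $0<\delta<1/2$ there is a constant $q$
such that it is NP-hard to distinguish optimum at least $1-\delta$ from optimum at most $\delta$ in games with $q$ values whose projections are all bijections.

\begin{lemma}
\label{lem56}
Let $0<\delta<1/t^2$.
A game with optimum at least $1-\delta$ is a {\sc Yes} instance of {\sc Gap}$(t,t^2\delta)$, and a game with optimum at most $\delta$ is a {\sc No} instance.
\end{lemma}
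\begin{proof}
Suppose that labels $\sigma$ and values $z(j)$ satisfy edges of measure at least $1-\delta$.
Then $\mu(\sigma)=1$.
In (\ref{eq4}), bound the term for $a=z(j)$ by $1$ and every other term by $tp_{j,a}$.
This gives $\spr(\sigma)\le1+t\delta$.

Suppose instead that the optimum is at most $\delta$, and let $\sigma$ be any partial labeling.
We may give each $j$ a value that maximizes $p_{j,a}$, so $\E_j\max_ap_{j,a}\le\delta$.
For $p\in[0,1]$, inclusion--exclusion yields
\begin{equation}
\label{eq7}
1-(1-p)^t\ge tp-t^2p^2/2.
\end{equation}
Since $\sum_ap_{j,a}^2\le\max_ap_{j,a}$, we conclude that $\spr(\sigma)\ge t\mu(\sigma)-t^2\delta/2$.
\end{proof}

\begin{theorem}
\label{thm57}
For every $k\ge2$ and $\epsilon>0$, it is NP-hard to approximate {\sc MWIS} within $k-\epsilon$ in $k$-simplicial graphs, even when the ordering is given.
The same therefore holds in inductively $k$-independent graphs and in $k$-perfectly orientable graphs.
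\end{theorem}
\begin{proof}
Combine Fact~\ref{fact55} with Lemmas~\ref{lem56} and~\ref{lem54}, taking $t=r=k$.
To obtain an orientation, direct every edge toward its later end.
\end{proof}

\begin{theorem}
\label{thm58}
Assume the UGC.
For every $t\ge2$ and $\epsilon>0$, it is NP-hard to approximate {\sc MWIS} within $t-\epsilon$ in $t$-interval graphs, even when the representation is given.
\end{theorem}
\begin{proof}
Every bijection induces the partition into single labels, so the games of the UGC are thin.
Apply Lemmas~\ref{lem56} and~\ref{lem54} with $r=t$.
\end{proof}

\subsection{Instances from pairwise independent subgroups}
To dispense with the conjecture, we use games in which each vertex of $I$ has only $t-1$ edges.
Let $D\ge3$ and let $q>D$ be a prime.
The set
\[
\mathcal{C}=\{(u+v,\ u+2v,\ \ldots,\ u+Dv)\mid u,v\in\mathbb{F}_q\}
\]
is a subgroup of $\mathbb{F}_q^D$.
It is {\em balanced pairwise independent}: any two coordinates of a uniformly random element are uniform on $\mathbb{F}_q^2$.

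A {\em constraint system} has disjoint sets of variables $J_1,\ldots,J_D$ and an explicitly given distribution on {\em constraints} $(j_1,\ldots,j_D;b)$,
where $j_h\in J_h$ and $b\in\mathbb{F}_q^D$.
Given an assignment $z$ of elements of $\mathbb{F}_q$ to the variables, the {\em residue} of this constraint is $(z(j_1),\ldots,z(j_D))-b$.
Chan proved the following for every balanced pairwise independent subgroup.
We state it for $\mathcal{C}$, with the soundness expressed through characters as in his proof.

\begin{fact}[Chan \cite{Cha16}]
\label{fact59}
For every $\xi>0$ it is NP-hard to distinguish between the following cases for a constraint system.
\begin{enumerate}
\item[(a)] For some assignment, the residue of a random constraint lies in $\mathcal{C}$ with probability at least $1-\xi$.
\item[(b)] For every assignment and every nontrivial character $\chi$ of $\mathbb{F}_q^D$, the residue $X$ of a random constraint satisfies $|\E\,\chi(X)|\le\xi$.
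\end{enumerate}
\end{fact}

\begin{lemma}
\label{lem510}
For every $t\ge4$ and $0<\zeta<1$, there is a constant $q$ such that {\sc Gap}$(t-2,\zeta)$ is NP-hard for thin games with $q$ values.
\end{lemma}
\begin{proof}
Let $D=t-1$ and $\delta=\zeta/t^2$.
Choose a prime $q\ge D^3/\delta^4$, and apply Fact~\ref{fact59} with $\xi=1/q$.

Let $I$ be the set of constraints of positive probability, let $J$ be the set of variables occurring in them, and let $\Sigma=\mathbb{F}_q$.
The constraint $i=(j_1,\ldots,j_D;b)$ has label set $b+\mathcal{C}$.
Its $h$-th edge leads to $j_h$, projects a label onto its $h$-th coordinate, and carries a $1/D$ share of the probability of $i$.
This game is thin.

In case (a), take such an assignment $z$, and label each constraint whose residue lies in $\mathcal{C}$ with $(z(j_1),\ldots,z(j_D))$.
The mass is at least $1-\xi\ge1-\zeta$.
Only the value $z(j)$ is shown at $j$, so the spread is at most $1$.

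In case (b), fix a partial labeling $\sigma$.
Call a value $a$ {\em popular} at $j$ if $p_{j,a}>\delta$.
At most $1/\delta$ values are popular at each $j$.
Call a constraint {\em bad} if at least three of its edges show popular values.
We first prove that the bad constraints have total probability at most $\delta$.

For $1\le h_1<h_2<h_3\le D$, the nonzero linear form
\[
\Lambda(X)=(h_3-h_2)X_{h_1}-(h_3-h_1)X_{h_2}+(h_2-h_1)X_{h_3}
\]
vanishes on $\mathcal{C}$.
Let $\omega$ be a primitive $q$-th root of unity.
Under any assignment, the residue $X$ of a random constraint satisfies
\[
\Pr[\Lambda(X)=0]=\frac1q\sum_{u\in\mathbb{F}_q}\E\,\omega^{u\Lambda(X)}\le\frac1q+\xi=\frac2q.
\]
So, under any assignment, at least one of these forms vanishes on $X$ with probability at most $\binom D3\cdot\frac2q\le\delta^4$.

Now assign to each variable, independently, a uniformly random popular value, or $0$ if it has none.
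The variables of a constraint are distinct.
Hence, for each bad constraint, with probability at least $\delta^3$ the assignment agrees with its label in three coordinates.
In that event the residue agrees with an element of $\mathcal{C}$ in these coordinates, and the corresponding form vanishes on it.
It follows that $\delta^3\Pr[\text{bad}]\le\delta^4$, as claimed.

Let $\mu=\mu(\sigma)$, and let $\mu'$ be the measure of the edges that show popular values.
A labeled constraint that is not bad has at most two such edges among its $t-1$, so
\[
\mu'\le\frac{2\mu}{t-1}+\delta.
\]
In (\ref{eq4}), the term of a popular value is at least $p_{j,a}$.
By (\ref{eq7}), the term of any other value is at least $(t-t^2\delta/2)\,p_{j,a}$.
Therefore
\[
\spr(\sigma)\ge\mu'+t(\mu-\mu')-\frac{t^2\delta}2\ge(t-2)\mu-(t-1)\delta-\frac{t^2\delta}2\ge(t-2)\mu-\zeta.\qedhere
\]
\end{proof}

Lemma~\ref{lem54} with $r=t-2$ now gives our last lower bound.

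\begin{theorem}
\label{thm511}
For every $t\ge4$ and $\epsilon>0$, it is NP-hard to approximate {\sc MWIS} within $t-2-\epsilon$ in $t$-interval graphs, even when the representation is given.
\end{theorem}

\section{Conclusions}
\label{sec6}
Unless P${}={}$NP, the approximation threshold of {\sc MWIS} in $t$-interval graphs lies between $t-2$ and $t+\frac12$,
and under the UGC it is at least $t$.
For inductively $k$-independent graphs it is exactly $k$, again unless P${}={}$NP.
Since weight functions are submodular, the latter result also shows that the ratio $k+1+2\sqrt k$ of Chekuri and Quanrud \cite{CQ23}
for monotone submodular objectives in these graphs has the best possible leading term.

Using $\BLS$ in place of the algorithm of \cite{BHN06} improves the ratio for the unrestricted weighted $2$-interval pattern problem from $4$ to $2.5+\epsilon$.
In the same way it improves the ratio for maximal strip recovery in $d$ maps from $2d$ to $d+\frac12+\epsilon$.

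We have not determined the additive constant for $t$-interval graphs or for $k$-perfectly orientable graphs.
A $(t+\epsilon)$-approximation for the former would be optimal under the UGC, and the first open case is $t=2$.
Our reductions need weights that vary widely between layers, so they give no bound for unit weights.
Finally, the exponent in the running time of $\BLS$ is large, and a practical algorithm with a ratio below $2t$ would be of interest.

\begin{thebibliography}{99}
\bibitem{AAD02} K. Akcoglu, J. Aspnes, B. DasGupta, and M.-Y. Kao.
Opportunity cost algorithms for combinatorial auctions.
In {\em Computational Methods in Decision-Making, Economics and Finance}. Kluwer, 2002.

\bibitem{ALM98} S. Arora, C. Lund, R. Motwani, M. Sudan, and M. Szegedy.
Proof verification and the hardness of approximation problems. {\em J. ACM}, 45, 1998.

\bibitem{AS98} S. Arora and S. Safra.
Probabilistic checking of proofs: a new characterization of NP. {\em J. ACM}, 45, 1998.

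\bibitem{BHN06} R. Bar-Yehuda, M. M. Halld\'orsson, J. Naor, H. Shachnai, and I. Shapira.
Scheduling split intervals. {\em SIAM J. Comput.}, 36, 2006. Preliminary version in SODA 2002.

\bibitem{Ber00} P. Berman.
A $d/2$ approximation for maximum weight independent set in $d$-claw free graphs. In {\em SWAT}, 2000.

\bibitem{CFL00} R. D. Carr, L. K. Fleischer, V. J. Leung, and C. A. Phillips.
Strengthening integrality gaps for capacitated network design and covering problems. In {\em SODA}, 2000.

\bibitem{Cha16} S. O. Chan.
Approximation resistance from pairwise-independent subgroups. {\em J. ACM}, 63, 2016.

\bibitem{CQ23} C. Chekuri and K. Quanrud.
Independent sets in elimination graphs with a submodular objective. arXiv:2307.02022, 2023.

\bibitem{CFJ09} Z. Chen, B. Fu, M. Jiang, and B. Zhu.
On recovering syntenic blocks from comparative maps. {\em J. Comb. Optim.}, 18, 2009.

\bibitem{CHL08} M. Crochemore, D. Hermelin, G. M. Landau, D. Rawitz, and S. Vialette.
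Approximating the 2-interval pattern problem. {\em Theoret. Comput. Sci.}, 395, 2008.

\bibitem{Fei98} U. Feige.
A threshold of $\ln n$ for approximating set cover. {\em J. ACM}, 45, 1998.

\bibitem{HM26} M. Hajiaghayi and D. Mittal.
Settling the approximability of $k$-set packing, $k$-dimensional matching, and $k$-matroid intersection. arXiv:2612.07662, 2026.

\bibitem{HSS06} E. Hazan, S. Safra, and O. Schwartz.
On the complexity of approximating $k$-set packing. {\em Comput. Complexity}, 15, 2006.

\bibitem{HS89} C. A. J. Hurkens and A. Schrijver.
On the size of systems of sets every $t$ of which have an SDR, with an application to the worst-case ratio of heuristics for packing problems.
{\em SIAM J. Discrete Math.}, 2, 1989.

\bibitem{KT14} F. Kammer and T. Tholey.
Approximation algorithms for intersection graphs. {\em Algorithmica}, 68, 2014.

\bibitem{Kho02} S. Khot.
On the power of unique 2-prover 1-round games. In {\em STOC}, 2002.

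\bibitem{LST25} E. Lee, O. Svensson, and T. Thiery.
Asymptotically optimal hardness for $k$-set packing and $k$-matroid intersection. In {\em STOC}, 2025.

\bibitem{PST95} S. A. Plotkin, D. B. Shmoys, and \'E. Tardos.
Fast approximation algorithms for fractional packing and covering problems. {\em Math. Oper. Res.}, 20, 1995.

\bibitem{Raz98} R. Raz.
A parallel repetition theorem. {\em SIAM J. Comput.}, 27, 1998.

\bibitem{XCLL17} Y. Xu, Y. Chen, T. Luo, and G. Lin.
A local search 2.917-approximation algorithm for duo-preservation string mapping. arXiv:1702.01877, 2017.

\bibitem{YB12} Y. Ye and A. Borodin.
Elimination graphs. {\em ACM Trans. Algorithms}, 8, 2012.
\end{thebibliography}

\end{document}
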